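# Stretch-width and product structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet and Duron proved that $n$-vertex graphs of maximum degree $\Delta$ and stretch-width $k$ have treewidth $O(\Delta^4k^2\log n)$. We show that every such graph is a subgraph of the strong product of a graph of treewidth $O(k\Delta\log\Delta)$ and a path on $O(\log n/\log\Delta)$ vertices. This is optimal, and so is the resulting treewidth bound $O(k\Delta\log n)$. Without any degree assumption, we obtain a similar product structure for a tree model of the graph, and a weighted decomposition theorem whose bound does not involve $n$.

We also prove a converse: a class has logarithmic treewidth if and only if its members are minors of polynomially larger graphs of bounded degree and bounded stretch-width. Finally, we determine the stretch-width of subdivided cliques up to a constant factor. Subdividing each edge $2^{\Theta(n^2)}$ times is necessary and sufficient to give all $n$-vertex graphs bounded stretch-width, which answers a question of Bonnet and Duron.

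## 1 Introduction

Classes of bounded twin-width include the planar graphs and the classes of bounded clique-width [4]. They are therefore too broad for problems like Maximum Independent Set to be tractable. Bonnet and Duron [2] proposed *stretch-width* as an intermediate parameter between clique-width and twin-width (see Section 2 for definitions). Their main structural result is that every $n$-vertex graph $G$ satisfies
$$\operatorname{tw}(G)=O\big(\Delta(G)^4\operatorname{stw}(G)^2\log n\big).\tag{1}$$

We show that the logarithm in (1) is the length of a path in a product whose other factor has bounded treewidth. Throughout, $k$ and $t$ are positive integers.

**Theorem 1.** *Every $n$-vertex graph of stretch-width at most $k$ and maximum degree $\Delta\ge2$ is contained in $H\boxtimes P$, where $\operatorname{tw}(H)=O(k\Delta\log\Delta)$ and $P$ is a path on $O(\log n/\log\Delta)$ vertices.*

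Theorem 1 improves (1) to $O(k\Delta\log n)$. It also has consequences in which $n$ does not appear. These graphs have bounded queue-number, by [8]. Splitting the vertices of $P$ by parity partitions them into two induced subgraphs of treewidth $O(k\Delta\log\Delta)$.

The dependence on the degree is unavoidable, but it disappears if bicliques are encoded by single edges. A *tree model* of $G$ is a rooted tree with leaf set $V(G)$, together with *transversal edges* between incomparable nodes. Two leaves are adjacent in $G$ exactly when a transversal edge joins an ancestor of one to an ancestor of the other, where a node counts as its own ancestor. We view the model as a graph with both kinds of edges.

**Theorem 2.** *Every $n$-vertex graph of stretch-width at most $k$ has a tree model contained in $H\boxtimes P$, where $\operatorname{tw}(H)=O(k)$ and $P$ is a path on $O(\log n)$ vertices.*

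Our second strengthening of (1) applies to all graphs, and replaces the number of vertices by a precision parameter.

**Theorem 3.** *Let $\operatorname{stw}(G,\prec)\le k$, and let $\mu$ be a probability measure on $V(G)$. Then $G$ has a hierarchy, made of intervals of $\prec$, with the following property. For each of its cuts and every $\varepsilon\in(0,1/2]$, there are a set $W$ with $\mu(W)\le\varepsilon$ and $O(k\log(1/\varepsilon))$ edge-disjoint bicliques of the cut, such that every remaining edge of the cut has both ends in $W$.*

The uniform measure gives the following bounds. The last one confirms a conjecture of [2].

**Corollary 4.** *An $n$-vertex graph of stretch-width at most $k$ has*

- *rank-width $O(k\log(2+n/k))$,*
- *treewidth $O(kt\log(2+n/(kt)))$ if it has no $K_{t,t}$ subgraph, and*
- *clique-width at most $2^{O(k)}\log n$.*

We turn to the converse. It is shown in [2] that every $(\ge n2^m)$-subdivision of a graph with $n$ vertices, $m$ edges, and maximum degree $\Delta$ has stretch-width $O(\Delta^3)$. The authors ask whether sufficiently long subdivisions remove the dependence on $\Delta$. They do.

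**Theorem 5.** *Let $G$ have $m$ edges and maximum degree $\Delta$, and let $L\ge2$. Every $(\ge L)$-subdivision of $G$ has stretch-width*
$$O\left(1+\frac{\min(m,\ \Delta^2\operatorname{tw}(G))}{\log L}\right).$$

Together with Theorem 1, this shows that for *every* $n$-vertex graph $G$ of bounded degree and every $L\ge n$, the $L$-subdivision $G'$ satisfies $1+\operatorname{stw}(G')=\Theta(1+\operatorname{tw}(G)/\log L)$. It also yields two characterizations.

**Corollary 6.** *Let $\mathcal C$ be a class of graphs.*

1. *$\mathcal C$ has treewidth $O(\log n)$ if and only if its $n$-vertex members are minors of $n^{O(1)}$-vertex graphs from a class of bounded degree and bounded stretch-width.*
2. *$\mathcal C$ has rank-width $O(\log n)$ if and only if its $n$-vertex members are vertex-minors of $n^{O(1)}$-vertex graphs from a class of bounded stretch-width.*

For unbounded degree, treewidth no longer determines the stretch-width of subdivisions.

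**Theorem 7.** *For $q\ge3$ and $L\ge2$, the $L$-subdivision of $K_q$ has stretch-width $\Theta(1+\min(q,\ q^2/\log L))$.*

Bounded stretch-width is thus reached at $L=2^{\Theta(q^2)}$. Corollary 4 would only force $L\ge2^{\Omega(q)}$, and the proof uses Theorem 3 with two values of $\varepsilon$ on the same cut.

The bounds of Theorem 1 and Corollary 4 are best possible, in the following sense.

**Theorem 8.** *For all $k,t\ge1$, $\Delta\ge2$, and $n\ge kt$, there are graphs of stretch-width $O(k)$ of each of the following kinds.*

1. *The graph has $O(n)$ vertices, maximum degree less than $4t$, and treewidth $\Omega(kt\log(2+n/(kt)))$. For $t=1$, the same lower bound holds for its rank-width.*
2. *The graph has maximum degree $O(\Delta)$, and if it is contained in $H\boxtimes P$ for a path $P$ of any length, then $\operatorname{tw}(H)+1=\Omega(k\Delta\log\Delta)$.*
3. *The graph has $2^{O(k)}$ vertices and clique-width $2^{\Omega(k)}$.*

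We conclude with an approximation algorithm that needs no vertex order as input.

**Proposition 9.** *Given $k$ and an $n$-vertex graph $G$ of maximum degree $\Delta\ge2$, one can in time $n^{O(k^2\Delta^4\log n)}$ either correctly report that $\operatorname{stw}(G)>k$ or find a witness that $\operatorname{stw}(G)=O(k\Delta)$.*

**Perspectives.** Proposition 9 answers the approximation question of [2] only in part. We do not know whether its running time can be made polynomial, or whether its degree assumption can be dropped.

**Related work.** Bonnet, Chang, Duron, Geniet, and Kwon [1] prove that first-order transductions preserve bounded stretch-width. Their results give strongly sublinear treewidth for $K_{t,t}$-subgraph-free classes of bounded stretch-width, and they list the logarithmic bound as open.

Product structure originates in the work of Dujmović et al. [8] on planar graphs, and our rays play the role of their vertical paths. Hendrey and Wood [12] study the length of the path factor in that setting. Tree models are a variant of the twin-models of [5]. Theorem 3 is in the spirit of Dvořák's separators that are cheap apart from a few vertices [9].

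We build on three ideas of [2]: diagonal divisions, finding a cut by repeated halving, and subdividing edges at different scales. Proposition 9 follows the separator approach used in [6] for outer $k$-planar graphs.

## 2 Preliminaries

Logarithms are in base 2, and graphs have at least two vertices. An *$L$-subdivision* subdivides each edge exactly $L$ times, and a *$(\ge L)$-subdivision* subdivides each edge at least $L$ times.

### 2.1 Stretch-width

Let $\prec$ be a linear order on $V=V(G)$, and let $\mathcal P$ be a partition of $V$. Two parts are *red neighbors* if they are neither complete nor anticomplete to each other. The *hull* of a set is the smallest interval containing it. The *span* of a part is the hull of the union of this part and its red neighbors. The *stretch* of a part is the number of other parts whose hull meets its span.

A *partition sequence* $\mathcal P_n,\dots,\mathcal P_1$ goes from the singletons to $\{V\}$ by merging two parts at a time. Then $\operatorname{stw}(G,\prec)$ is the minimum, over these sequences, of the largest stretch of a part. Finally, $\operatorname{stw}(G)$ is the minimum of $\operatorname{stw}(G,\prec)$ over all orders. Twin-width is at most stretch-width, since every red neighbor counts in the stretch.

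### 2.2 Products and width parameters

In the *strong product* $H\boxtimes P$, distinct pairs $(x,i)$ and $(y,j)$ are adjacent when $x,y$ are equal or adjacent in $H$, and $i,j$ are equal or adjacent in $P$. *Contained* means isomorphic to a subgraph. Note that $\operatorname{tw}(H\boxtimes P)<(\operatorname{tw}(H)+1)|V(P)|$.

A *hierarchy* is the family of sets obtained by recursively splitting $V$ in two, down to singletons. The *cut* of a set $X$ is the bipartite graph of edges between $X$ and $V\setminus X$. The *rank-width* is the minimum, over hierarchies, of the largest rank over $\mathbb F_2$ of the biadjacency matrix of a cut.

**Lemma 10.** *The following hold for every graph $G$.*

1. *If every cut of some hierarchy has a vertex cover of size at most $w$, where $w\ge1$, then $\operatorname{tw}(G)<3w$* [17].
2. *Let $w$ be least such that, in some hierarchy, the vertices of each member $X$ have at most $w$ distinct neighborhoods outside $X$. Then the clique-width of $G$ is between $w$ and $2w$* [16].
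3. *If $G$ has twin-width at most $k$, its vertices have at most $2^{O(k)}|A|$ distinct neighborhoods in any non-empty set $A$* [3].

### 2.3 Outline

Section 3 introduces division sequences and rays. We prove Theorems 1 and 2 in Section 4, and Theorem 3 and Corollary 4 in Section 5. Section 6 contains the results on subdivisions. Theorem 8 and Proposition 9 are shown in Sections 7 and 8.

## 3 Divisions and rays

### 3.1 Division sequences

A *division* is a partition of $V$ into intervals, called *blocks*. A *division sequence* $\mathcal D_1,\dots,\mathcal D_n$ starts at $\{V\}$ and splits one block into two *children* at each step.

For $I\in\mathcal D_s$, let $\operatorname{far}_s(I)$ be the union of the blocks of $\mathcal D_s$ other than $I$ and those next to $I$. We say that the vertices of $I$ are *far* from those of $\operatorname{far}_s(I)$ at time $s$. Far vertices remain far at all later times. The sequence has *width at most $c$* if, for all $s$ and $I\in\mathcal D_s$, the vertices of $I$ have at most $c$ distinct neighborhoods in $\operatorname{far}_s(I)$.

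**Lemma 11.** *If $\operatorname{stw}(G,\prec)\le k$, then $(G,\prec)$ has a division sequence of width at most $2k+4$. Conversely, if it has one of width at most $c$, then $\operatorname{stw}(G,\prec)\le4c$.*

*Proof.* Go through a witnessing partition sequence in the order $\mathcal P_1,\dots,\mathcal P_n$. We maintain a division in which each block meets at most $2k+3$ current parts, and at least $k+2$ unless it is $V$.

Passing to the next partition raises each count by at most one. Split each block that now meets $2k+4$ parts into its shortest prefix meeting $k+2$ parts, and the rest. The parts meeting both pieces have pairwise intersecting hulls, so there are at most $k+1$ of them. Hence the rest meets between $k+2$ and $2k+3$ parts. After $\mathcal P_n$, all blocks have at most $2k+3$ vertices, and we finish arbitrarily.

Before this last phase, let $X$ be a current part meeting a block $I$. The span of $X$ meets at most $k+1$ parts, so it contains no block next to $I$. It therefore avoids $\operatorname{far}_s(I)$, and all vertices of $X\cap I$ have the same neighborhood there. So the width is at most $2k+4$.

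For the converse, let $\mathcal Q_s$ partition each $I\in\mathcal D_s$ according to neighborhoods in $\operatorname{far}_s(I)$. Then $\mathcal Q_{s+1}$ refines $\mathcal Q_s$, and we interpolate to get a partition sequence. In a partition between $\mathcal Q_s$ and $\mathcal Q_{s+1}$, red neighbors lie in equal or consecutive blocks of $\mathcal D_s$. Each span thus lies in three blocks of $\mathcal D_s$, which contain at most $4c$ parts. ∎

### 3.2 Rays

Fix a division sequence. A *frame* consists of three consecutive blocks of some division, and its *core* is the middle one. We identify a frame with the union of its blocks.

As the sequence unfolds, we maintain a set of *rays*, initially empty. Each ray has a current frame, and the current cores are disjoint. A *gap* is a maximal run of blocks outside the current cores. After each split we perform two operations.

- **Advance.** If the current core of a ray now consists of 21 blocks, group them into seven consecutive triples, and choose one triple as the new frame of that ray.
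- **Start.** While some gap has at least three blocks, make three consecutive ones the first frame of a new ray.

The choice of the triple will be specified in each application. A ray has successive frames $F_0,\dots,F_h$ and cores $C_0,\dots,C_h$, with $F_{i+1}\subseteq C_i\subset F_i$. Its *stage $i$* is the period during which $F_i$ is current. At most 20 splits occur in $C_i$ during stage $i$, and $|C_h|\le20$.

A *zone* is the union of a gap and the at most two current cores next to it.

**Observation 12.** *At any moment, each zone consists of at most 63 blocks, and any two consecutive blocks lie in a common zone. An advance only shrinks zones, and a start replaces a zone by two of its subsets.*

*Proof.* Both operations leave a non-empty gap on each side of the new core. Before a split, gaps have at most two blocks, and an advance adds at most 19 blocks to a gap. So gaps and cores never have more than 21 blocks. The other statements follow from the definitions. ∎

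## 4 Product structure

In this section, $\operatorname{stw}(G)\le k\le n$, and we fix a division sequence of width at most $c=2k+4$. We set $\mathcal D_{n+1}=\mathcal D_n$. We write $\operatorname{far}(I)$ for $\operatorname{far}_s(I)$, where $s$ is the last time that $I$ is a block. If $J$ is a child of $I$, then $\operatorname{far}(J)\supseteq\operatorname{far}(I)$.

### 4.1 Columns

A *placement with load $r$* of a graph $\Gamma$ declares each vertex *active* in some blocks, subject to three conditions.

- The blocks in which a vertex is active form a non-empty chain, each a child of the previous one. The first is the *home* of the vertex.
- At most $r$ vertices are active in each block.
- For every edge, there are a time $s$ and equal or consecutive blocks $I,J\in\mathcal D_s$ such that each end is active in a block of $\mathcal D_s\cup\mathcal D_{s+1}$ contained in $I\cup J$.

A ray *owns* the vertices whose home is created by a split inside its current core. No vertex is owned by two rays.

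**Lemma 13.** *Let $\Gamma$ be placed with load $r$, and let $f:V(\Gamma)\to\mathbb Z$ change by at most one along each edge. Suppose that, on the vertices owned by any one ray, $f$ takes its values among $p$ consecutive integers, each at most $q$ times. Then $\Gamma$ is contained in $H\boxtimes P$, where $\operatorname{tw}(H)=O(q+r)$ and $P$ is a path on $p+1$ vertices.*

*Proof.* Let $f'(x)$ be the distance from $f(x)$ to the nearest multiple of $2p$. This function takes values in $\{0,\dots,p\}$, changes by at most one along edges, and takes each value at most $2q$ times on a ray.

Partition the vertices owned by each ray into at most $2q$ *columns*, on each of which $f'$ is injective. Every other vertex is a column by itself. Let $H$ be the graph on the columns in which two columns are adjacent if an edge of $\Gamma$ joins them. Mapping $x$ to its column and to $f'(x)$ embeds $\Gamma$ in $H\boxtimes P$.

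For a current zone $Z$, let $\beta(Z)$ consist of the columns of the rays whose current core lies in $Z$, and the columns of the vertices active in the current blocks of $Z$. Then $|\beta(Z)|\le4q+63r$. We build a tree-decomposition of $H$, keeping for each zone $Z$ a node whose bag contains $\beta(Z)$. We begin with the single bag $\beta(V)$.

- When a block in the gap of $Z$ is split, attach a new node to the node of $Z$. Its bag is the former $\beta(Z)$, together with the at most $2r$ singleton columns whose home was just created. It becomes the node of $Z$.
- When a block in a core is split, the newly active vertices are owned by the ray of that core. So no set $\beta(Z)$ gains an element. The same is true of an advance.
- When a ray starts in $Z$, attach a new node to the node of $Z$. Its bag is $\beta(Z)$ together with the columns of the new ray. It serves both new zones.

Each new bag consists of elements of the adjacent bag and of columns not seen before. Hence the bags containing a given column form a subtree. Moreover, for every zone $Z$ and every split, one bag contains $\beta(Z)$ both just before and just after the split. By Observation 12 and the third condition on placements, every edge of $H$ lies in a bag. All bags have size $O(q+r)$. ∎

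### 4.2 Levels

We now look for a function that increases steadily along rays. Suppose that, for each $j\ge0$, some blocks are declared *$j$-light*, and that children of $j$-light blocks are $j$-light.

Let $\mathcal L_0$ be the set of all blocks. A block $J$ with parent $I$ belongs to $\mathcal L_{j+1}$ if

- $J$ is $j$-light, and
- $I$ and the blocks next to $I$ just before it is split all belong to $\mathcal L_j$.

The block $V$ belongs only to $\mathcal L_0$. The *level* $\ell(J)$ is the largest $j$ with $J\in\mathcal L_j$.

**Lemma 14.** *We have $\mathcal L_0\supseteq\mathcal L_1\supseteq\cdots$, and the following hold.*

1. *If $J$ is a child of $I$, then $\ell(I)\le\ell(J)\le\ell(I)+1$.*
2. *The levels of consecutive blocks of a division differ by at most one.*
3. *Suppose that, for every $j$, no block of $\mathcal L_j$ contains six disjoint blocks that are not $j$-light. Then the rays can be chosen so that each satisfies $h\le\log n$ and $m_i<m_{i+1}\le m_i+21$, where $m_i$ is the least level of the three blocks of $F_i$. The at most 40 blocks created in $C_i$ during stage $i$ have levels in $[m_i,m_i+21]$.*

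*Proof.* We show by induction that $\mathcal L_j$ is closed under taking children. Assume this for $j$, and let $J\in\mathcal L_{j+1}$ have parent $I$. Then $J\in\mathcal L_j$. Any block that is ever next to $J$ is contained in $I$, or in a block next to $I$ just before it is split. So it belongs to $\mathcal L_j$ as well. The children of $J$ are $j$-light, and therefore belong to $\mathcal L_{j+1}$. This proves the inclusions and the first two items.

For the third item, $m_i\le\ell(C_i)\le m_i+1$, and stage $i$ has at most 20 splits in $C_i$. This gives the stated range of levels. At an advance, at least two of the seven triples consist of $m_i$-light blocks. The parent of such a block lies in $C_i$, and the blocks next to that parent at the time of its split lie in $F_i$. So all blocks of these triples belong to $\mathcal L_{m_i+1}$. We choose one of these triples with fewest vertices. Then $m_{i+1}>m_i$ and $|F_{i+1}|\le|F_i|/2$. ∎

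### 4.3 Tree models

*Proof of Theorem 2.* Partition each block $I$ into at most $c$ classes, according to neighborhoods in $\operatorname{far}(I)$. The nodes of the model are the pairs $(I,A)$, where $A$ is a class of $I$. Each class of a child of $I$ lies in a class of $I$. This defines a tree with leaf set $V$.

Suppose that $I$ is split, that $J$ was next to $I$, and that $I'$ is the child of $I$ not next to $J$. Then $J\subseteq\operatorname{far}(I')$ and $I'\subseteq\operatorname{far}(J)$. So each class of $J$ is complete or anticomplete to each class of $I'$, and we add a transversal edge for each complete pair. Any two vertices that are not consecutive in $\prec$ become far at one such event. We finally join the leaves that are consecutive in $\prec$ and adjacent in $G$. The result is a tree model of $G$.

Declaring $(I,A)$ active in $I$ only gives a placement with load $c$. Declare every block $j$-light for all $j$, choose the rays by Lemma 14, and set $f(I,A)=\lfloor\ell(I)/2\rfloor$. The blocks of adjacent nodes have levels differing by at most two. Hence Lemma 13 applies with $q=O(c)$ and $p=O(\log n)$. ∎

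### 4.4 Graphs of bounded degree

Now let $G$ have maximum degree $\Delta\ge2$, and set $r=c\Delta$. Declare $v\in I$ active in $I$ if $I=\{v\}$ or if $v$ has a neighbor in $\operatorname{far}(I)$.

This is a placement of $G$ with load $r$. Indeed, an active vertex stays active in the child containing it. At most $\Delta$ vertices share a given non-empty neighborhood in $\operatorname{far}(I)$. For an edge, take the last time $s\le n$ at which its ends are not far. Both ends are then active in their blocks of $\mathcal D_{s+1}$.

The homes of adjacent vertices can have very different levels, so we smooth the levels along $G$. We then use lightness to stop the level from increasing wherever the smoothing has had a large effect. Set $b=\lceil\log(6\Delta)\rceil$ and
$$\lambda(v)=\min_{u\in V}\big(\ell(\operatorname{home}(u))+b\cdot\operatorname{dist}_G(u,v)\big),\qquad
\Phi_j(J)=\sum_{v\in J,\ \lambda(v)<j}2^{\,j-\lambda(v)}.$$
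Declare $J$ to be $j$-light if $\Phi_j(J)\le r$. This property passes to children.

The definition is not circular. The families $\mathcal L_0,\dots,\mathcal L_j$ determine $\min(\ell,j)$, hence $\min(\lambda,j)$, hence $\Phi_j$, hence $\mathcal L_{j+1}$. Note that $\lambda$ is non-negative and changes by at most $b$ along an edge.

**Lemma 15.** *Every $J\in\mathcal L_j$ satisfies $\Phi_j(J)\le6r$.*

*Proof.* We have $\Phi_0=0$. Let $J\in\mathcal L_{j+1}$. Since $J$ is $j$-light,
$$\Phi_{j+1}(J)\le 2r+2\,|\{v\in J:\lambda(v)=j\}|.$$
At most $r$ vertices are active in $J$. So it suffices to show that at most $r$ inactive vertices $v\in J$ have $\lambda(v)=j$.

The home of such a vertex $v$ is contained in $J$, and thus has level at least $j+1$. So the minimum defining $\lambda(v)$ is attained at some $u\ne v$. The neighbor $v'$ of $v$ on a shortest path to $u$ has $\lambda(v')=j-b$. In particular $j\ge b$.

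Fix a division containing $J$. As $v$ is inactive in $J$, the vertex $v'$ lies in $J$ or in a block next to $J$. These at most three blocks belong to $\mathcal L_j$, so they are $(j-1)$-light. Each therefore contains at most $r2^{1-b}\le r/(3\Delta)$ vertices with $\lambda=j-b$. These vertices have at most $r$ neighbors in total. ∎

*Proof of Theorem 1.* By Lemma 15, a block of $\mathcal L_j$ cannot contain six disjoint blocks with $\Phi_j>r$. Choose the rays by Lemma 14.

Consider the vertices owned by one ray whose home is created during stage $i$. There are at most $40r$ of them, they lie in $C_i$, and they satisfy $\lambda\le m_i+21$. Since $C_i\in\mathcal L_{m_i}$, Lemma 15 shows that for $j<m_i$, at most $6r\,2^{j-m_i}$ of them have $\lambda=j$.

The integers $m_i$ are strictly increasing. So a given value $j$ is taken on the ray at most
$$22\cdot40r+\sum_{i:\ m_i>j}6r\,2^{j-m_i}=O(r)$$
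times. All values on the ray lie between $m_0-\log(6r)$ and $m_0+21(h+1)$, a range of length $O(\log n)$.

Apply Lemma 13 to $f=\lfloor\lambda/b\rfloor$, with $q=O(rb)=O(k\Delta\log\Delta)$ and $p=O(\log n/\log\Delta)$. ∎

## 5 Weighted decompositions

*Proof of Theorem 3.* Take a division sequence of width at most $c=2k+4$. At each advance, choose a triple of least measure, so that $\mu(F_{i+1})\le\mu(F_i)/7$.

The *tip* of a ray is the left boundary of its last core. Every frame of the ray has its first block to the left of the tip, and its third block to the right. Cut $V$ at the tips, in the order in which the rays start. When a piece is created, it lies in a current zone. The final pieces lie in final zones, so they have at most 63 vertices. We split them arbitrarily into intervals to complete the hierarchy. The cut of a set of at most 63 vertices is an edge-disjoint union of at most 63 stars.

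Let $X$ be a piece created at time $s$, so that $X$ meets at most 63 blocks of $\mathcal D_s$. We treat the edges between $X$ and the set $A$ of vertices to its left. The other side is symmetric. If $A\neq\emptyset$, the left boundary of $X$ is the tip of a ray. Let $F_a$ be the frame of this ray when $X$ is created, and set
$$\Pi_i=(A\cap F_i)\times(X\cap F_i)\qquad(a\le i\le h).$$
We use two facts.

- A pair in $(A\times X)\setminus\Pi_i$ is separated by the first or third block of $F_i$. So it is far from the time $F_i$ is formed onward.
- Suppose that all pairs of a product $A'\times X'$ are far at some time, and that one factor meets $O(1)$ blocks at that time. Then the edges between $A'$ and $X'$ can be partitioned into $O(c)$ bicliques, by grouping the vertices of that factor according to their neighborhoods in the other.

The set $(A\times X)\setminus\Pi_a$ is a disjoint union of two products. The second fact applies to both at time $s$.

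For $a\le i<h$, cut each factor of $\Pi_i$ into its intersections with $F_i\setminus C_i$, with $C_i\setminus F_{i+1}$, and with $F_{i+1}$. This writes $\Pi_i\setminus\Pi_{i+1}$ as a disjoint union of eight products. In one of them, the factors lie in the first and third blocks of $F_i$, and the second fact applies when $F_i$ is formed. In each of the others, one factor lies in $C_i$. The second fact then applies when $F_{i+1}$ is formed, since $C_i$ has 21 blocks at that time.

Finally, the edges in $\Pi_h$ are those between the first and third blocks of $F_h$, together with at most 20 stars centered in $C_h$.

Each of these sets of pairs thus accounts for $O(c)$ bicliques. Set $d=\lceil\log(2/\varepsilon)\rceil$. If $a+d>h$, then $O(cd)$ edge-disjoint bicliques cover all edges between $A$ and $X$. Otherwise they cover all those outside $\Pi_{a+d}$. The remaining edges lie in $F_{a+d}$, which has measure at most $\varepsilon/2$. Let $W$ be the union of the at most two such frames obtained on the two sides of $X$. ∎

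*Proof of Corollary 4.* Let $\mu$ be uniform. For $\varepsilon=\min(1/2,k/n)$ we have $|W|\le k$. The rank of a cut is at most $|W|$ plus the number of bicliques, which gives the first bound.

If $G$ has no $K_{t,t}$ subgraph, take $\varepsilon=\min(1/2,kt/n)$. Then $W$ and the smaller sides of the bicliques form a vertex cover of the cut of size $O(kt\log(2+n/(kt)))$. Lemma 10(1) gives the second bound.

The rows of a matrix of rank $\rho\ge1$ are determined by their entries in $\rho$ basis columns. By Lemma 10(3), a cut of rank $\rho$ therefore has at most $2^{O(k)}\rho$ distinct rows. Lemma 10(2) gives the third bound. ∎

## 6 Subdivisions

A *layout* of a graph consists of a vertex order $\prec$ and a second linear order, called *age*. An edge is *obstructed* by each vertex that lies strictly between its ends in $\prec$ and is older than its younger end. In an *$r$-layout*, every edge is obstructed by fewer than $r$ vertices. The graphs with an $r$-layout are the subgraphs of the semi-bar $(r-1)$-visibility graphs of Felsner and Massow [10].

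**Lemma 16.** *If $\prec$ is the order of an $r$-layout of $G$, then $\operatorname{stw}(G,\prec)\le4r+2$.*

*Proof.* Let $\mathcal Q_j$ consist of the $j$ oldest vertices as singletons, and of the maximal intervals of other vertices. Two red neighbors are joined by an edge with an end outside the $j$ oldest vertices. So fewer than $r$ of these $j$ vertices lie between them, and each span contains at most $4r+1$ parts.

The partition $\mathcal Q_{j+1}$ refines $\mathcal Q_j$ and has at most two more parts. In any partition between them, each span lies within a span of $\mathcal Q_j$, and hence contains at most $4r+3$ parts. ∎

A *tree-partition* of $G$ partitions $V(G)$ into bags indexed by the nodes of a tree, so that every edge lies within a bag or joins the bags of adjacent nodes.

**Lemma 17.** *Suppose that $G$ has a tree-partition in which each bag is incident with at most $w$ edges. For $L\ge2$, every $(\ge L)$-subdivision of $G$ has an $O(1+w/\log L)$-layout.*

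*Proof.* Isolated vertices can be placed at the end of $\prec$, so assume that there are none.

*Ordering the bags.* Subdivide each edge within a bag once, and each edge between bags twice. Put each new vertex in the bag of an adjacent original vertex, and call the result $G_0$. Each bag now has at most $3w$ vertices and induces at most $2w$ edges, which we call *local*. The other edges form a matching $M$. Each edge of $G$ gives rise to exactly two local edges.

Root the tree and list the bags in preorder. Within a bag, list first the ends of the edges to the parent bag, then the vertices not covered by $M$, and then the ends of the edges to the children, grouped by child in reverse order. Order each group so that the edges between two given bags are nested. Then no two edges of $M$ cross.

Order $V(G_0)$ from oldest to youngest by increasing number of edges of $M$ passing strictly over the vertex. A vertex strictly under an edge of $M$ is then younger than both its ends, so no edge of $M$ is obstructed. This is a $3w$-layout of $G_0$. If $L<6$, skip the next step.

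*Using several scales.* Set $s=\lfloor\log_4(L-2)\rfloor$ and $g=\lceil3w/s\rceil$. In each bag, give the vertices non-decreasing positions among $0,2^s,\dots,(2^s-1)2^s$, with at most $g$ vertices per position. Divide the local edges of the bag into groups $E_1,\dots,E_s$ of size at most $g$. Subdivide each edge of $E_i$ by placing one new vertex at every odd multiple of $2^{s-i}$ between the positions of its ends.

Order each bag by position, extending the previous order. Make the new vertices younger than those of $G_0$, with larger $i$ being younger. The edges of $M$ remain unobstructed, and each position holds at most $g$ vertices.

An edge arising from $E_i$ joins positions at distance at most $2^{s-i+1}$. It can only be obstructed by vertices at multiples of $2^{s-i}$, and hence by at most $3g$ vertices. We thus have an $O(1+w/\log L)$-layout. Each local edge received at most $4^s/2$ new vertices, so each edge of $G$ is subdivided at most $4^s+2\le L$ times.

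*Adjusting the lengths.* On each edge of $G$ that needs more subdivision vertices, replace one subdivision vertex $z$ by a path of the required length. Place this path consecutively at the location of $z$. Its two ends take the place of $z$ in the age order, and its inner vertices are made youngest. The new edges join consecutive vertices. Done simultaneously on all edges, this turns an $r$-layout into a $(2r+1)$-layout. ∎

*Proof of Theorem 5.* A single bag gives $w=m$. By Ding and Oporowski [7], a graph with at least one edge has a tree-partition with bags of size $O(\Delta\operatorname{tw}(G))$. This gives $w=O(\Delta^2\operatorname{tw}(G))$. Apply Lemmas 17 and 16. ∎

*Proof of Corollary 6.* Treewidth does not increase under minors, nor does rank-width under vertex-minors [15]. So Corollary 4 gives both backward implications.

Markov and Shi [14] show that every graph $G$ can be obtained from a subcubic graph $G^*$ by contracting disjoint trees, without creating parallel edges. Here $\operatorname{tw}(G^*)\le\operatorname{tw}(G)+1$ and $|V(G^*)|\le|V(G)|+2|E(G)|$. Let $G'$ be the $2^{\operatorname{tw}(G)+1}$-subdivision of $G^*$. It has bounded stretch-width by Theorem 5, and polynomial size if $\operatorname{tw}(G)=O(\log n)$. This proves the first item.

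The graph $G$ is also a vertex-minor of $G'$. Indeed, a subdivision vertex is suppressed by a local complementation followed by a deletion. In a 1-subdivision, a subdivided edge $vzv'$ is contracted by pivoting on $zv'$ and deleting $z$ and $v'$.

Finally, Kwon and Oum [13] show that every graph of rank-width $\rho$ on $n\ge3$ vertices is a vertex-minor of a graph of treewidth at most $2\rho$ on at most $(2\rho+1)n$ vertices. The second item follows. ∎

*Proof of Theorem 7.* Theorem 5 gives the upper bound $O(1+q^2/\log L)$. For the bound $O(q)$, list the branch vertices and then the subdivided edges, one path after another. Let the branch vertices be oldest, followed by the other vertices from right to left. Only branch vertices obstruct edges, so Lemma 16 applies.

Let $k$ be the stretch-width. The graph has no twins, so $k\ge1$. It has $N\le q^2L$ vertices. Let $\mu$ be the average of the uniform measure on the branch vertices and the uniform measure on all vertices. In the hierarchy of Theorem 3, take a member $X$ containing between $q/3$ and $2q/3$ branch vertices.

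First take $\varepsilon=1/24$. Then $W$ contains at most $q/12$ branch vertices. A biclique contains at most one branch vertex, as these are pairwise at distance at least three. So at most $q/12+O(k)$ branch vertices are incident with the cut of $X$. Either $k=\Omega(q)$ and we are done, or this number is at most $q/6$.

In the latter case, each side has at least $q/6$ branch vertices not incident with the cut. Each of the at least $q^2/36$ paths between these two sets contains an edge of the cut whose ends are both subdivision vertices. Choose one such edge per path. The chosen edges form an induced matching, so no biclique contains two of them.

Now take $\varepsilon=1/(72L)$. Then $|W|\le2\varepsilon N\le q^2/36$, so at most $q^2/72$ chosen edges lie within $W$. The others need distinct bicliques. Hence $q^2/72=O(k\log L)$. ∎

## 7 Lower bounds

*Proof of Theorem 8(1).* Let $N=n/t$ and $L=\lceil2+\sqrt{N/k}\,\rceil$. Take a subcubic expander on $\Theta(k\log L)$ vertices, which has treewidth $\Omega(k\log L)$ [11]. Its $L$-subdivision $G_0$ has $O(kL\log L)=O(N)$ vertices, and stretch-width $O(k)$ by Theorem 5.

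In a subcubic graph, a cut with $e$ edges contains an induced matching of size $\Omega(e)$, and so has rank $\Omega(e)$. By Lemma 10(1), $G_0$ has rank-width $\Omega(k\log L)$.

The graph $G_0\boxtimes K_t$ has $O(n)$ vertices and maximum degree less than $4t$. Its stretch-width is $O(k)$, since the copies of each vertex can be placed consecutively and merged first. In any of its tree-decompositions, keep in each bag the vertices of $G_0$ all of whose copies are present. Every clique lies in a bag, so this gives a tree-decomposition of $G_0$. Thus $\operatorname{tw}(G_0\boxtimes K_t)+1\ge t(\operatorname{tw}(G_0)+1)$. ∎

*Proof of Theorem 8(2).* Take the graph of the first item with $t=\Delta$ and $n=(k\Delta)^2$. It has treewidth $\Omega(k\Delta\log(k\Delta))$, and a division sequence of width $c=O(k)$.

Add a rooted tree whose leaves, from left to right, are the vertices of this graph. Choose it with at most $\Delta$ children per node and all leaves at depth $h=O(\log(k\Delta)/\log\Delta)$. Note that $h=O(k)$. Order the new graph in postorder. Extend the divisions by putting each inner node in the block of the last leaf before it. The final blocks have at most $h+1$ vertices, and are split arbitrarily.

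Consider an extended block $I$. Its leaves have at most one parent outside $I$ in total, so they have at most $2c$ neighborhoods among far vertices. An inner node of $I$ with a child outside $I$ is an ancestor of the first vertex of $I$. A parent outside $I$ is an ancestor of the last vertex of $I$. So the inner nodes have at most $2h+1$ neighborhoods outside $I$. By Lemma 11, the new graph has stretch-width $O(k)$.

Its diameter is at most $2h$, so a copy of it in $H\boxtimes P$ uses at most $2h+1$ vertices of $P$. Therefore $(2h+1)(\operatorname{tw}(H)+1)=\Omega(k\Delta\log(k\Delta))$, which gives the claim. ∎

*Proof of Theorem 8(3).* Let $m=2^k$, and let $A_1,\dots,A_m$ be the subsets of $[k]=\{1,\dots,k\}$. Take disjoint cells $Z_1,\dots,Z_{2m+1}$. Each has a vertex $(B,i)$ of *color* $i$ for every $B\subseteq[k]$ and $i\in[k]$. There are two kinds of edges.

- The vertex $(B,i)$ of $Z_a$ is adjacent to the vertices of $Z_{a-1}$ whose color is in $B$.
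- For $a\le m$, every vertex of $Z_a$ is adjacent to the vertices of $Z_{m+2}\cup\dots\cup Z_{2m+1}$ whose color is in $A_a$.

Order the vertices cell by cell. We describe a division sequence backwards. For $a=1,2,\dots$, grow $Z_a$ from the left, one vertex at a time. Then grow $Z_{m+1}$ to the right, cell by cell. Then grow $Z_m$ to the left, cell by cell, and merge the last two blocks.

In every block, the neighborhood of a vertex among far vertices depends only on its color, on whether it lies in $Z_{m+1}$, and on whether it lies in the last cell meeting the block. So the stretch-width is $O(k)$.

Any hierarchy has a member $X$ containing between one third and two thirds of the vertices. Let $f_a=|X\cap Z_a|/|Z_a|$. We use the fact that $\delta m$ distinct subsets of $[k]$ have at least $\delta2^{|C|}$ distinct intersections with any $C\subseteq[k]$.

Suppose that $f_a\ge1/10$ and $f_{a-1}\le9/10$ for some $a$. Then $X\cap Z_a$ uses at least $m/10$ sets $B$, and $Z_{a-1}\setminus X$ has at least $k/10$ colors. So the vertices of $X$ have at least $2^{k/10}/10$ neighborhoods outside $X$.

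Otherwise, let $a$ be the last index with $f_a\ge1/10$. Then $f_{a'}>9/10$ for all $a'<a$, and the size of $X$ forces $m/3\le a\le2m$. Thus $X$ meets at least $m/3$ of the first $m$ cells, and $Z_{2m+1}\setminus X$ has at least $9k/10$ colors. This gives at least $2^{9k/10}/3$ neighborhoods outside $X$.

In both cases, Lemma 10(2) gives the claim. ∎

## 8 Approximating stretch-width

*Proof of Proposition 9.* Set $r=3(2k+4)\Delta$. We first show that $G$ has an $r$-layout if $\operatorname{stw}(G)\le k$. Take the placement of Section 4.4, and order the vertices in age by the creation time of their homes. Consider an edge whose ends are not consecutive. At the first time they are far, they lie within three consecutive blocks. Both ends, and hence all obstructing vertices, are then active in their blocks. So fewer than $r$ vertices obstruct the edge.

By Lemma 16, it suffices to find an $r$-layout when one exists. We may assume that $G$ is connected. Apply Theorem 3 to the order of an $r$-layout, with the uniform measure and $\varepsilon=1/(2n)$. This gives a hierarchy of intervals whose cuts have at most $B=O(r\Delta^2\log n)$ edges.

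Represent ages by birth dates in $\{1,\dots,n\}$. We allow ties, and count a tied vertex as obstructing. Breaking ties afterwards cannot create obstructions. Let $X$ be a set whose cut has at most $B$ edges. The *profile* of an $r$-layout of $G[X]$ records

- the set $X$ and the multiset of its $r$ smallest dates, and
- for each vertex of $X$ incident with the cut, its date and the multisets of the $r$ smallest dates on each side of it.

When fewer than $r$ dates are available, all are recorded. As $G$ is connected, the edges of a cut determine $X$ up to complementation. So there are $n^{O(rB)}$ profiles.

The profiles of two disjoint sets determine whether concatenating their layouts gives an $r$-layout, and they determine its profile. We compute all profiles obtainable from singletons by concatenation, storing one layout for each. If $G$ has an $r$-layout, the hierarchy above shows that we reach a profile of $V(G)$. The running time is $n^{O(rB)}=n^{O(k^2\Delta^4\log n)}$. ∎
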